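\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\V}{\mathcal V}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Square-zero orbits]{Square-zero orbits and their unitary
representations: a short proof for $SL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the double cover of $SL_n(\R)$, $n\ge4$. To each non-minimal
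spherical nilpotent orbit, H.~Sabourin attached a family of irreducible
unitary representations of $G$, and he proved that their annihilator
variety is the closure of the complexified orbit. We give short proofs of
both the existence and the association. The representations stay
irreducible on a Borel subgroup. Schur's lemma then forces the equation
$X^2=0$ on the variety, and two minors determine the rank.
\end{abstract}

\maketitle

\noindent 2020 Mathematics Subject Classification: 22E46, 22E47, 17B08.

\section*{\bf 0. Introduction.}

Let $G$ be a connected simple real Lie group, $\g$ its Lie algebra and
$U(\g)$ the enveloping algebra of $\g_\C$. For a unitary representation
$\pi$ of $G$, let $I_\pi\subset U(\g)$ be the annihilator of the smooth
vectors, and let $\V(\pi)\subset\g_\C^*\simeq\g_\C$ be the zero set of
$\gr I_\pi$. When $\pi$ is irreducible, $\V(\pi)$ is the closure of one
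complex nilpotent orbit (\cite{BB}, \cite{Jo}). One calls $\pi$
\emph{associated} to a real nilpotent orbit $O$ if
$$\V(\pi)=\overline{O^\C}.$$
The orbit method asks for such representations when $O$ is given.

For minimal orbits, P.~Torasso \cite{To2} obtained them by gluing
representations of the maximal parabolic subgroups. H.~Sabourin \cite{Sab}
extended this to all other spherical nilpotent orbits of
$\mathfrak{sl}_n(\R)$. His result has two parts. First, certain induced
representations of the maximal parabolics are the restrictions of a unique
irreducible unitary representation of the double cover of $SL_n(\R)$
(\cite[Theorems 5.5--5.7]{Sab}; we use the numbering of the arXiv text).
Second, this representation is associated to the orbit
(\cite[Theorem 7.6]{Sab}). The first part rests on Duflo's
parametrizations and on metaplectic extensions. For the second, he computes
the Gelfand--Kirillov dimension from explicit differential operators, in
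three separate cases, and then applies a theorem of Charbonnel on the
Dixmier map.

Several other works are close to this one. H.~He \cite{He} related
$\V(\pi)$ to Howe's rank \cite{Ho}; the rank alone does not distinguish
$(2^k,1^{n-2k})$ from the other orbits of rank $k$. D.~Gourevitch and
S.~Sahi \cite{GS} determined $\V(\pi)$ for all irreducible unitary
representations of the linear group $GL_n(\R)$, using Baruch's proof of
Kirillov's conjecture, Matumoto's theorem on Whittaker functionals and a
comparison of dimensions. Sahi and Stein \cite{SS} realized Speh's
representations on spaces of functions of matrices, and A.~Lucas \cite{Lu}
studied the small representations of the double cover with infinitesimal
character $\rho/2$.

We reprove both parts of Sabourin's result, and use no statement proved in
\cite{Sab}. The main observation is that $E_{1n}$ and
$\sum_l E_{1l}E_{ln}$ transform by the same character of the Borel
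subgroup $B$. If $\pi|_B$ is irreducible, they must act proportionally, and
this gives $X^2=0$ on $\V(\pi)$. Only the rank remains, and we read it from
the spectrum of an abelian unipotent radical, as in \cite{He}. This
argument takes one page and replaces paragraphs 6 and 7 of \cite{Sab}.

For existence we keep the gluing strategy of Torasso and Sabourin, and the
same initial representations in ranks one and two. The compatibilities are
reduced to one partial Fourier transform and a rigidity lemma, with no
distinction of cases. The use of the Heisenberg parabolic follows \cite{Ho}
and \cite{KS}. The rigidity lemma combines a Mackey analysis like that of
\cite{Sah} with Mautner's contraction argument.

Paragraph {\bf 1} recalls three classical tools. Paragraphs {\bf 2} and
{\bf 3} describe the orbits and the induced representations. Existence is
proved in paragraph {\bf 4}. Association is proved in paragraph {\bf 5},
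independently of that construction.

\section{\bf Three classical tools.}

Representations are unitary and strongly continuous, on separable Hilbert
spaces, and $\Ind$ is unitary induction.

\subsection{} We use induction in stages and the identity
$\Ind_S^P(\sigma|_S\otimes\theta)\simeq\sigma\otimes\Ind_S^P\theta$ freely.
If $Q,S$ are closed subgroups of a Lie group $P$, and $QS$ is open with
null complement, then restriction to the open $Q$-orbit in $P/S$ gives
\begin{equation}\label{res}
(\Ind_S^P\theta)|_Q\simeq\Ind_{S\cap Q}^Q\theta .
\end{equation}

\begin{theorem}[Mackey \cite{Ma}]\label{mackey}
Let $N$ be a closed normal vector subgroup of $P$. Let $\psi\in\widehat N$
have stabilizer $S$ and locally closed orbit. Then $\Ind_S^P$ is an
equivalence from the category of representations of $S$ in which $N$ acts
by $\psi$ to the category of representations of $P$ whose $N$-spectral
measure is carried by $P\cdot\psi$.
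\end{theorem}

When such an induced representation is realized over $P/S=P\cdot\psi$, an
element $v\in N$ acts as multiplication by the function $\xi\mapsto\xi(v)$.

\subsection{} The second tool is the amalgam theorem.

\begin{theorem}[{Tits; \cite[II.1.7, Corollaire 3]{Se}}]\label{tits}
Let $G$ be a group with a Tits system of finite rank at least $3$, and let
$P_j$ be its maximal standard parabolic subgroups. Homomorphisms from the
$P_j$ to a fixed group that agree on the intersections $P_j\cap P_l$ extend
to a unique homomorphism of $G$.
\end{theorem}

It applies to the double cover of $SL_n(\R)$, $n\ge4$, with the inverse
image of the usual Tits system.

\subsection{} The third tool is a case of the Schur lemma for
semi-invariant operators of Duflo and Moore \cite{DM}. We include the proof.

\begin{lemma}\label{schur}
Let $\pi$ be a representation of a Lie group $G$ which is irreducible on a
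subgroup $B$. Let $u,v\in U(\g)$ satisfy $\Ad(b)u=\lambda(b)u$ and
$\Ad(b)v=\lambda(b)v$ for all $b\in B$, where $\lambda:B\to\C^*$. If
$v\notin I_\pi$, then $u-cv\in I_\pi$ for some $c\in\C$.
\end{lemma}

\begin{proof}
We may assume $u\notin I_\pi$. On smooth vectors, $\pi(u)$ and $\pi(v)$ have
formal adjoints, so they have closures $T_1$ and $T_2$. These satisfy
$\pi(b)T_s\pi(b)^{-1}=\lambda(b)T_s$. The kernel of $T_s$ and the closure of
its range are $B$-stable, so $T_s$ is injective with dense range. In the
polar decomposition $T_s=\Phi_s|T_s|$, therefore, $\Phi_s$ is unitary and
$|T_s|$ is injective.

By uniqueness of this decomposition, conjugation by $\pi(b)$ multiplies
$\Phi_s$ by $\lambda(b)/|\lambda(b)|$, and $|T_s|^{\ii t}$ by
$|\lambda(b)|^{\ii t}$ for $t\in\R$. Hence the unitary operators
$\Phi_1\Phi_2^{-1}$ and $|T_1|^{\ii t}|T_2|^{-\ii t}$ commute with $\pi(B)$,
and are scalars. The second scalar is a continuous character of $t$, say
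$\kappa^{\ii t}$ with $\kappa>0$. Stone's theorem gives
$|T_1|=\kappa|T_2|$, so $T_1$ is a multiple of $T_2$.
\end{proof}

\section{\bf The square-zero orbits and their centralizers.}

\subsection{Notation.} For $n\ge2$, let $G=G_n$ be the connected double
cover of $SL_n(\R)$, with kernel $\{1,z\}$. Put $G_0=G_1=\{1,z\}$. A
subgroup described by matrices means its full inverse image in $G$, except
that unipotent groups are lifted by the exponential. Let $B$ be the upper
triangular subgroup. We write $E_{ab}$ for the matrix units, $J$ for an
antidiagonal matrix of ones, and
$$p=[n/2],\qquad a^*=n+1-a,\qquad X_r=\sum_{a=1}^r E_{a^*a}\quad(0\le r\le p).$$
We identify $\g_\C^*$ with $\g_\C$ by the trace form.

\subsection{}\label{orbits} The complex matrices of square zero and rank $k$
form one orbit $O_k^\C$, of dimension $2k(n-k)$, whose closure is
$\bigcup_{r\le k}O_r^\C$. These are the spherical nilpotent orbits
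\cite{Pa}. The real orbits in $O_k^\C$ are $O_{k,1}=G\cdot X_k$ and its
conjugate $O_{k,-1}$ by $1-2E_{kk}$; they differ only if $n=2k$.

Conjugation by $1-2E_{kk}$ lifts to an automorphism of $G$ that preserves
every standard parabolic and every complex orbit. It carries the objects
attached to $O_{k,1}$ to those attached to $O_{k,-1}$. So it suffices to
treat $O_{k,1}$.

\subsection{} Cut matrices into blocks of sizes $(r,n-2r,r)$. The
centralizer of $X_r$ is $C_r=R_r\ltimes W_r$, where $W_r$ is the block lower
unitriangular group and
$$R_r=\{\diag(g,h,JgJ):\ (\det g)^2\det h=1\}.$$
The subgroup $g=1$ is identified with $G_{n-2r}$. Let $Z_r$ be the subgroup
where $h$ is a positive scalar (no condition if $n=2r$). Then
$$R_r=Z_rG_{n-2r},\qquad Z_r\cap G_{n-2r}=\{1,z\},\qquad
Z_0\subset Z_1\subset\dots\subset Z_p .$$
The groups $Z_r$ and $G_{n-2r}$ commute, because they commute modulo $z$ and
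$G_{n-2r}$ is connected or central.

The image of $Z_p$ in $SL_n(\R)$ has two components, given by the sign of
$\det g$. A full plane rotation of $g$ produces two full plane rotations in
$SL_n(\R)$, so it lifts to a loop. Hence $z$ is not in the identity
component $Z_p^0$. The elements
$$\gamma_a=\exp\pi(E_{aa^*}-E_{a^*a}),\qquad 1\le a\le p,$$
are conjugate in $Z_p$, have $\det g=-1$, and have square $z$. Thus
$Z_p/Z_p^0$ is cyclic of order four, generated by their common class.

Fix $\zeta$ with $\zeta^4=1$, and let $\chi$ be the character of
$Z_p/Z_p^0$ with $\chi(\gamma_a)=\zeta$. For $n\ge4$ it restricts to the
character defined in the same way for $G_{n-2}$.

\section{\bf Representations of the maximal parabolics.}

\subsection{} Fix $k$ with $1\le k\le p$. For $1\le j\le n-1$, let
$P_j=L_jN_j$ be the standard parabolic with blocks $(j,n-j)$, and put
$$r=r(j)=\min(j,n-j,k).$$
Note that $r(p)=k$. We identify $\widehat N_j$ with the space of lower left
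$(n-j)\times j$ blocks $\xi$, through $\exp Y\mapsto e^{-\ii\tr(\xi Y)}$.
The lower left block of $X_k$ is $X_r$. Let $\psi_j$ be the corresponding
character of $N_j$, and $\Omega_j$ its $P_j$-orbit, which consists of
matrices of rank $r$. The stabilizer of $\psi_j$ is
$$S_j=(C_r\cap L_j)N_j=Z_r\,(G_{n-2r}\cap L_j)\,(W_r\cap L_j)\,N_j .$$
Let $D_s(\xi)=\det(\xi_{a^*b})_{1\le a,b\le s}$ be the lower left minor of
order $s$, normalized by $D_s(X_s)=1$.

\begin{lemma}\label{open}
The $B$-orbit of $X_r$ in $\Omega_j$ is the set where $D_1\cdots D_r\ne0$,
and $BS_j$ is open in $P_j$ with null complement. If $\theta$ is a character
of $S_j$ extending $\psi_j$, then $\Ind_{S_j}^{P_j}\theta$ is irreducible on
$B$.
\end{lemma}

\begin{proof}
The action of $B$ multiplies each $D_s$ by a nonzero scalar. Conversely,
let $\xi\in\Omega_j$ have $D_1\cdots D_r(\xi)\ne0$. Since $\xi$ has rank
$r$, Gaussian elimination from the lower left corner gives
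$\xi=bX_rb^{-1}$, with $b\in GL_j(\R)\times GL_{n-j}(\R)$ upper triangular.
We can arrange $\det b=1$. If $2r<n$, rescale column $r+1$ of $b$. If
$2r=n$, write also $\xi=\ell X_r\ell^{-1}$ with $\ell$ block diagonal of
determinant one. Then $\ell^{-1}b=\diag(g,JgJ)$, so $\det b>0$, and we
rescale $b$.

The function $\ell\mapsto D_1\cdots D_r(\ell X_r\ell^{-1})$ is regular and
nonzero on the Zariski connected group $S(GL_j\times GL_{n-j})$, so its
zero set is null. The last assertion now follows from \eqref{res} and
Theorem~\ref{mackey}, applied to $N_j\subset B$.
\end{proof}

\subsection{} Suppose given representations $\tau_s$ of $G_{n-2s}$, for
$1\le s\le k$, with $\tau_s(z)=\zeta^2$. Using the four factors of $S_j$
displayed above, define
\begin{equation}\label{pij}
\theta_j(c\,h\,w\,v)=\chi(c)\,\psi_j(v)\,\tau_r(h),\qquad
\pi_j=\Ind_{S_j}^{P_j}\theta_j .
\end{equation}

\begin{definition}
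A chain of order $0$ for $G_n$, $n\ge0$, is a one-dimensional
representation with $z\mapsto\zeta^2$. For $k\ge1$, a chain of order $k$
for $G_n$ is a sequence $(\tau_0,\dots,\tau_k)$ such that
$(\tau_1,\dots,\tau_k)$ is a chain of order $k-1$ for $G_{n-2}$, and
$\tau_0$ is a representation of $G_n$ with $\tau_0|_{P_j}\simeq\pi_j$ for
every $j$.
\end{definition}

In a chain, $\tau_0(z)=\zeta^2$ holds automatically, and $\theta_p$ is a
character because $\tau_k$ is one-dimensional.

\begin{remark}\label{dictionary}
This is Sabourin's prescription written in matrices. His group
$B_{j,k,1}$ is $S_j$, and his element $w^2$ is $\gamma_1$. His formulas (6)
and (7) become \eqref{pij} once the scalar metaplectic factor is absorbed
into $\zeta$, and a positive constant in the exponent of $\psi_j$ is removed
by a diagonal conjugation. His recursive conditions (11)--(19) express that
the $\tau_s$ form a chain.
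\end{remark}

\section{\bf Construction of the representations.}

Let $n\ge3$ and $1\le k\le p$. We fix a chain $(\tau_1,\dots,\tau_k)$ for
$G'=G_{n-2}$, and define the $\pi_j$ by \eqref{pij}.

\subsection{} Let $Q=P_1\cap P_{n-1}$ and $Q_j=Q\cap P_j$. The unipotent
radical $H$ of $Q$ is a Heisenberg group with centre $\exp\R E_{1n}$.

\begin{proposition}\label{heis}
For every $j$, we have $\pi_j|_{Q_j}\simeq\pi_1|_{Q_j}$.
\end{proposition}

\begin{proof}
Put
$$P_j'=P_j\cap G',\quad S_j'=S_j\cap G',\quad
M_j=R_1\cap P_j=Z_1P_j',\quad A_j=H\cap N_j .$$
The Lie algebra of $A_j$ is spanned by the $E_{1b}$ with $b>j$ and the
$E_{an}$ with $a\le j$. On $A_j$ the character $\psi_j$ is
$\exp Y\mapsto e^{-\ii Y_{1n}}$. The group $M_j$ normalizes $A_j$ and fixes
this character.

$\bullet$ We first show that
\begin{equation}\label{inter}
S_j\cap Q=Z_1S_j'A_j .
\end{equation}
Let $\ell\in C_r\cap L_j\cap Q$. The basis vector $e_1$ is an eigenvector
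of $\ell$, hence so is $e_n=X_re_1$, with the same eigenvalue. Likewise
$e_n$ and $e_1={}^tX_re_n$ are eigenvectors of ${}^t\ell$. So
$\ell\in R_1=Z_1G'$. Since $Z_1\subset S_j$ and $N_j=(N_j\cap G')A_j$, this
gives \eqref{inter}.

$\bullet$ Next,
\begin{equation}\label{down}
\Ind_{S_j'}^{P_j'}\theta_j\simeq\tau_1|_{P_j'} .
\end{equation}
If $r\ge2$, this is the chain condition, since $P_j'$, $S_j'$ and
$\theta_j|_{S_j'}$ are the objects $P_{j-1}$, $S_{j-1}$ and $\theta_{j-1}$
of $G'$. If $r=1$, then $S_j'=P_j'$ and $\theta_j=\tau_1$ on this group:
either $j\in\{1,n-1\}$ and this is the definition, or $k=1$, $n\ge4$ and
both are trivial.

Let $\tau$ be the representation $\chi\otimes\tau_1$ of $R_1=Z_1G'$. By
Lemma~\ref{open}, formula \eqref{res} applies to $Q_j\supset B$. With
\eqref{inter}, \eqref{down} and induction in stages, it gives
\begin{equation}\label{model}
\pi_j|_{Q_j}\simeq\Ind_{M_jA_j}^{Q_j}(\tau\otimes\psi_j)
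\simeq\Ind_{M_jH}^{Q_j}(\tau\otimes\omega_j),
\end{equation}
where $\omega_j=\Ind_{M_jA_j}^{M_jH}(1\otimes\psi_j)$ and $\tau$ is extended
trivially to $H$. Now $Q_1=Q$, $M_1=R_1$ and $Q=Q_jR_1H$. So
\eqref{model} for the index $1$, together with \eqref{res}, gives
$$\pi_1|_{Q_j}\simeq\Ind_{M_jH}^{Q_j}(\tau\otimes\omega_1).$$

$\bullet$ It remains to prove $\omega_j\simeq\omega_1|_{M_jH}$. For $1<a<n$,
let $x_a$ and $y_a$ be the coordinates along $E_{1a}$ and $E_{an}$. Then
$\omega_j$ acts on the $L^2$ functions of
$(x_2,\dots,x_j,y_{j+1},\dots,y_{n-1})$. On $H$, the representations
$\omega_1$ and $\omega_j$ are two Schr\"odinger models of the same
irreducible representation. They are intertwined by the partial Fourier
transform with kernel $\exp(\ii\sum_{a=2}^jx_ay_a)$.

A diagonal element of $M_j$ acts in each model by an $L^2$-normalized
rescaling of the coordinates. Its first and last entries are equal, so the
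factors on $x_a$ and $y_a$ are inverse to each other. Hence the Fourier
transform intertwines these actions too. Identify the two spaces by this
transform. For $m\in M_j$, the operator $\omega_j(m)\omega_1(m)^{-1}$
commutes with $H$, so it is a scalar, and these scalars form a character of
$M_j$. The character is trivial on the diagonal elements. It is trivial on
the root subgroups, which consist of commutators. Together these generate
$M_j$.
\end{proof}

\subsection{} Let $B_s$ be the parabolic subgroup generated by $B$ and
$\exp\R E_{s+1,s}$. Only $B_1$ and $B_{n-1}$ fail to lie in $Q$. On these
two, compatibility is automatic.

\begin{lemma}\label{rigid}
Let $s\in\{1,n-1\}$. An irreducible representation $\beta$ of $B$ which is
nontrivial on $\exp\R E_{1n}$ has at most one extension to a representation
of $B_s$ on the same space.
\end{lemma}

\begin{proof}
The automorphism $g\mapsto J\,{}^tg^{-1}J$ lifts to $G$, preserves $B$ and
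$\exp\R E_{1n}$, and exchanges $B_1$ and $B_{n-1}$. So let $s=n-1$, and let
$\rho$ be an extension.

The vectors fixed by $\exp\R E_{1n}$ form a proper $B$-stable subspace,
which is therefore zero. Thus the $N_1$-spectral measure is carried by
$\{\xi:\xi_{n1}\ne0\}$. This set is the $B$-orbit of $\psi_1$, and it is
open in $\widehat N_1$ with null complement. The stabilizers of $\psi_1$ in
$B_{n-1}$ and in $B$ are
$$S=(R_1\cap B)\exp(\R E_{n,n-1})N_1,\qquad S\cap B=(R_1\cap B)N_1 .$$
By Theorem~\ref{mackey}, $\rho\simeq\Ind_S^{B_{n-1}}\sigma$, where $N_1$
acts in $\sigma$ by $\psi_1$. By \eqref{res},
$\beta\simeq\Ind_{S\cap B}^B\sigma$. By Theorem~\ref{mackey} again,
$\sigma|_{S\cap B}$ is irreducible and its class is determined by $\beta$.

The element $c_t=\exp t\diag(n-2,-2,\dots,-2,n-2)$ is central in $R_1$, and
$N_1$ acts by scalars. So $\sigma(c_t)$ is a scalar. Conjugating by it, we
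get
$$\sigma(\exp xE_{n,n-1})=\sigma(\exp e^{nt}xE_{n,n-1}).$$
Letting $t\to-\infty$ shows that $\sigma$ is trivial on
$\exp\R E_{n,n-1}$. Hence the class of $\sigma$, and so that of $\rho$, is
determined by $\beta$. Finally, an equivalence between two extensions
commutes with $\beta$, so it is a scalar and the extensions are equal.
\end{proof}

\begin{theorem}\label{exist}
Let $n\ge4$. Up to equivalence, there is exactly one representation
$\tau_0$ of $G_n$ with $\tau_0|_{P_j}\simeq\pi_j$ for all $j$. It is
irreducible on $B$. Thus every chain for $G_{n-2}$ extends uniquely to a
chain for $G_n$.
\end{theorem}

\begin{proof}
By Proposition~\ref{heis}, we may realize all the $\pi_j$ on one space, with
$\pi_j=\pi_1$ on $Q_j$. Their common restriction to $B$ is that of $\pi_p$.
It is irreducible by Lemma~\ref{open}. It is nontrivial on
$\exp\R E_{1n}$, since $\exp tE_{1n}$ acts as multiplication by
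$e^{-\ii t\xi_{n1}}$.

Let $s\notin\{j,l\}$. Then $\pi_j$ and $\pi_l$ agree on $B_s$: for
$1<s<n-1$ because $B_s\subset Q_j\cap Q_l$, and otherwise by
Lemma~\ref{rigid}. These $B_s$ generate $P_j\cap P_l$. By
Theorem~\ref{tits}, the $\pi_j$ extend to a homomorphism $\tau_0$ from $G$
to the unitary group.

This homomorphism is strongly continuous on $B$, hence by conjugation on
every root subgroup. The product of the negative root subgroups and $B$
maps homeomorphically onto a neighbourhood of $1$, so $\tau_0$ is strongly
continuous.

Given two solutions, choose a unitary equivalence between their
restrictions to each $P_j$. These equivalences all intertwine $B$, so they
are proportional. Any one of them then intertwines all the $P_j$, and hence
$G$.
\end{proof}

\subsection{The families.}\label{families} Let $n\ge4$ and $2\le k\le p$.
Repeated use of Theorem~\ref{exist} produces a chain of order $k$ for $G_n$
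from each of the following \emph{initial data}.

$\bullet$ {\bf The case $k<p$.} Take $\zeta=\pm1$ and the trivial
representation of $G_{n-2k}$, a chain of order $0$. Here $n-2k\ge2$, so the
theorem applies from the first step.

$\bullet$ {\bf The case $k=p$, $n=2p$.} Take any chain of order $1$ for
$G_2$, that is, a representation $\delta$ whose restriction to the Borel
subgroup is induced from $\chi\otimes\psi_1$. The discrete series and limits
of discrete series whose $N_1$-spectrum is the half-line through $\psi_1$
are of this form, with $\zeta=\delta(\gamma_1)$. This is their classical
realization on $L^2(\R_{>0})$ \cite[Chapter XIII]{FK}.

$\bullet$ {\bf The case $k=p$, $n=2p+1$.} Take any chain of order $1$ for
$G_3$, that is, a representation whose restrictions to $P_1$ and $P_2$ are
induced from the characters $\theta_1$ and $\theta_2$. (By
Proposition~\ref{heis} and Lemma~\ref{rigid}, either condition implies the
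other.) The three representations that Torasso \cite{To1} attached to the
minimal orbit of $\mathfrak{sl}_3(\R)$ are of this form. Two have
$\zeta=\pm1$, and the third has $\zeta^2=-1$.

These include all the initial data used in \cite{Sab}. In view of
Remark~\ref{dictionary}, we have proved Theorems 5.5, 5.6 and 5.7 of that
paper.

\section{\bf The annihilator variety.}

Let $n\ge4$. For any representation $\pi$ of $G$, the ideal $I_\pi$ is
stable under $\ad\g$, so $\V(\pi)$ is stable under conjugation by
$SL_n(\C)$.

\subsection{} The equation $X^2=0$ comes from irreducibility on $B$ alone.

\begin{proposition}\label{square}
If $\pi|_B$ is irreducible, then $X^2=0$ for every $X\in\V(\pi)$.
\end{proposition}

\begin{proof}
If $E_{1n}\in I_\pi$, then $\g\subset I_\pi$ and $\V(\pi)=\{0\}$. So assume
$E_{1n}\notin I_\pi$. Let $F_{ab}\in\g$ be the traceless part of $E_{ab}$;
its symbol is $X\mapsto X_{ba}$. Put
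$$q_{ab}=\sum_{l=1}^nF_{al}F_{lb}\in U(\g).$$
The symbol of $q_{ab}$ is $(X^2)_{ba}$, and the linear map
$E_{ab}\mapsto q_{ab}$ commutes with $\Ad G$. So $q_{1n}$ transforms under
$B$ by the same character as $E_{1n}$, and $\sum_aq_{aa}$ by the same
character as $1$. By Lemma~\ref{schur}, there are scalars $c,c'$ with
$$q_{1n}-cE_{1n}\in I_\pi,\qquad \sum_aq_{aa}-c'\in I_\pi .$$
Taking symbols, we find $(X^2)_{n1}=0$ and $\tr X^2=0$ on $\V(\pi)$.

Apply the first equation to all conjugates of $X$. It says that
$f(X^2v)=0$ whenever a linear form $f$ vanishes on a vector $v$. Thus every
nonzero vector is an eigenvector of $X^2$, and $X^2$ is a scalar. Its trace
is zero, so $X^2=0$.
\end{proof}

\subsection{} It remains to find the rank.

\begin{proposition}\label{rank}
Let $1\le k\le p$, and let $\pi$ be a representation of $G$ whose
restriction to $P_p$ is induced from a character of $S_p$ extending
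$\psi_p$. Then $\V(\pi)=\overline{O_k^\C}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{open} and Proposition~\ref{square}, $\V(\pi)$ consists of
matrices of square zero. For $s\le p$, put
$$\Delta_s=\det(E_{ba^*})_{1\le a,b\le s}\in U(\n_p),$$
where $\n_p$ is the abelian Lie algebra of $N_p$. The symbol of $\Delta_s$
is $D_s$. Realize $\pi$ on $L^2(\Omega_p)$, so that $\exp Y\in N_p$ acts as
multiplication by $e^{-\ii\tr(\xi Y)}$. Then $\Delta_s$ multiplies each
smooth vector by $(-\ii)^sD_s(\xi)$.

The elements of $\Omega_p$ have rank $k$. So if $k<p$, then
$\Delta_{k+1}\in I_\pi$. Since $D_{k+1}(X_r)=1$ for $r>k$, no such $X_r$
lies in $\V(\pi)$. Therefore $\V(\pi)\subset\overline{O_k^\C}$. For $k=p$
this inclusion already follows from $X^2=0$.

Suppose the inclusion is strict. Then all elements of $\V(\pi)$ have rank
less than $k$, so $D_k$ vanishes on $\V(\pi)$. By the Nullstellensatz,
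$D_k^m\in\gr I_\pi$ for some $m\ge1$. This means that
$$\Delta_k^m+w\in I_\pi\quad\text{for some } w\in U(\g)
\text{ of degree less than } km .$$
Let $T$ be the traceless part of $E_{11}+\dots+E_{pp}$. The eigenvalues of
$\ad T$ on $\g$ are $-1,0,1$, and the value on $\n_p$ is $1$. So
$\Delta_k^m$ has eigenvalue $km$, while $w$ is a sum of eigenvectors with
smaller eigenvalues. As $I_\pi$ is stable under $\ad T$, we get
$\Delta_k^m\in I_\pi$. This is impossible, because $D_k\ne0$ almost
everywhere on $\Omega_p$, by Lemma~\ref{open}.
\end{proof}

\subsection{} We can now state Sabourin's theorem in full.

\begin{theorem}
Let $n\ge4$, $2\le k\le[n/2]$ and $\varepsilon=\pm1$. Each initial datum of
\ref{families} determines, up to equivalence, a unique irreducible unitary
representation $\pi$ of $G$ whose restrictions to the maximal parabolics are
those prescribed recursively by \eqref{pij}, transported by the automorphism
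of \ref{orbits} if $\varepsilon=-1$. This representation is associated to
$O_{k,\varepsilon}$. In particular,
$$\operatorname{GKdim}\bigl(U(\g)/I_\pi\bigr)=2k(n-k)=\dim O_{k,\varepsilon}.$$
\end{theorem}

\begin{proof}
By \ref{orbits} we may take $\varepsilon=1$. Theorem~\ref{exist} gives
existence, uniqueness and irreducibility. Since $\theta_p$ is a character,
Proposition~\ref{rank} gives $\V(\pi)=\overline{O_k^\C}$. The
Gelfand--Kirillov dimension of $U(\g)/I_\pi$ is $\dim\V(\pi)$.
\end{proof}

\begin{remark}
Lemma~\ref{schur} also removes hypotheses (2) and (3) from
\cite[Theorem 7.1]{Sab}. Let $G$ be any connected split simple group, and
let $\pi$ be irreducible on a Borel subgroup $B$. By the lemma, two highest
weight vectors of $U(\g)$ with the same weight are linearly dependent
modulo $I_\pi$. So $U(\g)/I_\pi$ is multiplicity free under $\ad\g$. The
same then holds for $S(\g_\C)/\gr I_\pi$ and for its quotient
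$\C[\V(\pi)]$. An irreducible affine $G_\C$-variety with multiplicity-free
coordinate ring has a dense $B_\C$-orbit \cite{VK}. Hence the nilpotent
orbit that is dense in $\V(\pi)$ is spherical. For restrictions to reductive
subgroups, related links between finite length and orbit geometry appear in
\cite{Ki}.
\end{remark}

\end{document}
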